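\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\title[Fano complete intersections of degree less than the characteristic]{Separable rational connectedness of Fano complete intersections of degree less than the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
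\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}
\tolerance = 9999

\begin{abstract}
We prove that every smooth Fano complete intersection in projective space is separably rationally connected if the characteristic exceeds the degrees of its equations.
This was known in Fano index at least two; we settle index one, with no further condition on the characteristic.
The same conclusion holds for classes of complete intersections in weighted projective spaces and in products of projective spaces.
These results follow from an existence theorem for rational curves over an arbitrary field, which allows arbitrary singularities and whose bound on the degrees is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Most deformation arguments with rational curves need free curves.
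In characteristic zero, every smooth Fano variety contains a very free rational curve (\cite{Cam}, \cite{KMM}), or equivalently, is separably rationally connected.
This fails in characteristic $p>0$. Koll\'ar \cite{Kol95} found singular Fano varieties that are not separably uniruled. Waldron and Witaszek \cite{WW} recently found an irregular smooth Fano fourfold, which cannot be separably rationally connected by \cite{Gou}.

Whether every smooth Fano \emph{complete intersection} is separably rationally connected is a long-standing question.
A general one is, by the work of Zhu \cite{Zhu}, Chen--Zhu \cite{CZ}, and Tian \cite{Tia}.
For arbitrary smooth ones, the following is known.

\begin{thm}[\textup{Starr--Tian--Zong \cite{STZ}; see also \cite{ST}}]\label{thm:STZ}
Let $X\subset\PP^n$ be a smooth complete intersection of type $(d_1,\ldots,d_c)$ over an algebraically closed field of characteristic $p>\max_j d_j$.
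If the Fano index $n+1-\sum_j d_j$ is at least two, then $X$ is separably rationally connected.
\end{thm}

The proof rests on the fact that the number $\prod_j d_j!$, which counts lines through a point, is prime to $p$.
In index one, no line is expected to pass through a general point, and the results of \cite{STZ} and \cite{ST} need further restrictions on $p$.
Counting conics does not suffice to remove them, since the number of conics can have prime factors larger than every $d_j$. For quintic fourfolds, for instance, it is divisible by $11$ (Example \ref{eg:conics}).
Our first result removes the assumption on the index from Theorem \ref{thm:STZ}.

\begin{thm}\label{thm:main}
Let $X\subset\PP^n$ be a smooth Fano complete intersection of type $(d_1,\ldots,d_c)$ over an algebraically closed field of characteristic $p>\max_j d_j$.
Then $X$ is separably rationally connected.
Moreover, $X$ contains a free rational curve of degree at most $\dim X+1$.
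\end{thm}

In index one, the degree bound is the one that bend-and-break gives in characteristic zero. Without the assumption on $p$, no bound linear in $\dim X$ is possible, by a theorem of Cheng \cite{Che}.
We do not settle the question of separable rational connectedness when $p\leq\max_j d_j$.

The method applies in other ambient spaces too. Smooth weighted complete intersections are defined in Definition \ref{def:wci}.

\begin{thm}\label{thm:other}
Let $X$ be a smooth Fano variety over an algebraically closed field of characteristic $p>0$. Assume one of the following.
\begin{enumerate}
\item[\textup{(1)}] $X\subset\PP(1,w_1,\ldots,w_n)$ is a smooth weighted complete intersection of type $(d_1,\ldots,d_c)$ with $p>\max_j d_j$, and there are disjoint subsets $B_1,\ldots,B_c\subset\{1,\ldots,n\}$ such that $d_j=\sum_{i\in B_j}w_i$.
\item[\textup{(2)}] $X\subset\PP^{n_1}\times\cdots\times\PP^{n_m}$ is a complete intersection of $c<\min_a n_a$ ample divisors of multidegrees $(d_{j1},\ldots,d_{jm})$ with $p>\max_{j,a}d_{ja}$.
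\end{enumerate}
Then $X$ is separably rationally connected.
\end{thm}

Case (1) includes all smooth Fano cyclic covers of projective space branched along a hypersurface of degree less than $p$. In case (2), the total degree of an equation may exceed $p$.

Both theorems are deduced from the next one, which we apply over the separable closure of the function field of $X$.

\begin{thm}\label{thm:field}
Let $K$ be any field, and let $X\subset\PP^n_K$ be defined by forms of positive degrees $d_1,\ldots,d_c$, where $c<n$ and $\sum_j d_j\leq n$.
Let $x\in X(K)$, and let $\ell>\max_j d_j$ be a prime number.
Then there are a finite extension $K'/K$ of degree prime to $\ell$ and a non-constant morphism $\varphi\colon\PP^1_{K'}\to X_{K'}$ of degree at most $n-c+1$ such that $\varphi(\infty)=x$.
\end{thm}

Nothing is assumed here about the singularities of $X$. The bound on $\ell$ is sharp, however large $n$ is (Example \ref{eg:sharp}). For singular varieties, we obtain the following.

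\begin{cor}\label{cor:singular}
Let $X\subset\PP^n$ be an integral complete intersection of positive dimension and of type $(d_1,\ldots,d_c)$ over an algebraically closed field of characteristic $p>\max_j d_j$.
If $\sum_j d_j\leq n$, then $X$ is separably uniruled.
\end{cor}

The main point in the proof of Theorem \ref{thm:field} is Proposition \ref{prop:count}.
Suppose that $\sum_j d_j=n$, and take $x$ as the origin of an affine chart.
We count solutions of the equations of $X$ in rational functions that vanish at infinity and have a fixed denominator of degree $e$. After the equations are deformed, these solutions form a finite scheme of length
\[
N_e=\frac{\prod_j(d_je)!}{(e!)^n},
\]
in which the constant solution has multiplicity $N_1^e$.
We then choose $e$ so that $\ell$ \emph{divides} the total number $N_e$. As $\ell$ does not divide $N_1$, the number of non-constant solutions is prime to $\ell$, and one of them is defined over an extension of degree prime to $\ell$.

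Several ingredients come from earlier work.
Producing free curves by specializing a count that is prime to $p$ is the strategy of \cite{STZ} and \cite{ST}. The underlying use of B\'ezout's theorem is classical (cf.~\cite[Chapter 4]{Pfi}).
The numbers $N_e$, and the correction by $N_1$ in index one, appear in Givental's mirror theorem \cite{Giv}, although we use no Gromov--Witten theory.
The passage from free to very free curves follows Shen \cite{She} and Tian \cite{Tia}.

\begin{notation}
The letter $k$ denotes an algebraically closed field, while $K$ and $L$ denote arbitrary fields.
A \textit{variety} is an integral separated scheme of finite type over $k$. Fano varieties have positive dimension.
Let $X$ be a smooth projective variety.
\begin{itemize}
\item A non-constant morphism $f\colon\PP^1\to X$ is \textit{free} (resp.~\textit{very free}) if $f^*T_X$ is globally generated (resp.~ample).
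\item For a free $f$, we write $T^+(f)\subset f^*T_X$ for the sum of the summands of positive degree. The quotient $f^*T_X/T^+(f)$ is trivial.
\item $X$ is separably rationally connected if and only if it has a very free curve (\cite[Theorem IV.3.7]{Kol96}).
\item The \textit{length} of a finite scheme $Z$ over $L$ is $\dim_L H^0(Z,\sO_Z)$.
\end{itemize}
\end{notation}

\section{Preliminaries}\label{sec:pre}
\subsection{The weighted B\'ezout theorem}
We need the following standard fact in a global and a local form.

\begin{lem}\label{lem:Bezout}
Give the variables of $S=L[z_1,\ldots,z_m]$ positive weights $a_1,\ldots,a_m$.
Let $h_1,\ldots,h_m\in S$ be homogeneous of positive weights $b_1,\ldots,b_m$, with no common zero over $\overline{L}$ other than the origin. Set $N\coloneqq\prod_i b_i/\prod_i a_i$, and let $H_1,\ldots,H_m\in S$.
\begin{enumerate}
\item[\textup{(1)}] If all terms of $H_i-h_i$ have weight less than $b_i$ for each $i$, then $\dim_L S/(H_1,\ldots,H_m)=N$.
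\item[\textup{(2)}] If all terms of $H_i-h_i$ have weight greater than $b_i$ for each $i$, then $\dim_L L[[z_1,\ldots,z_m]]/(H_1,\ldots,H_m)=N$.
\end{enumerate}
\end{lem}
\begin{proof}
The $h_i$ form a regular sequence. Hence $S/(h_1,\ldots,h_m)$ has Hilbert series $\prod_i(1-T^{b_i})/\prod_i(1-T^{a_i})$ and dimension $N$.
It remains to show that the part of highest weight in case (1), or of lowest weight in case (2), of every non-zero $G=\sum_i A_iH_i$ lies in $(h_1,\ldots,h_m)$.

Consider the terms of $\sum_i A_iH_i$ of the highest (resp.~lowest) weight that occurs in some $A_iH_i$. If they do not cancel, we are done.
If they cancel, they give a syzygy of the $h_i$, which is a combination of Koszul syzygies. Subtracting the same combination of Koszul syzygies of the $H_i$ from $(A_i)$ leaves $G$ unchanged and lowers (resp.~raises) this weight. Since $G\neq 0$, this can happen only finitely many times.
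\end{proof}

\subsection{Free curves and differential forms}
The first lemma turns curves through the generic point into free curves.

\begin{lem}\label{lem:spread}
Let $X$ be a projective variety over $k$, let $K$ be a separable closure of $k(X)$, and let $\xi\in X(K)$ be the tautological point.
Suppose that $\varphi\colon\PP^1_K\to X_K$ is non-constant and $\varphi(\infty)=\xi$.
Then $X$ is separably uniruled. If $X$ is smooth, then it has a free curve on which every line bundle on $X$ has the same degree as on $\varphi$.
\end{lem}
\begin{proof}
Spreading out $\varphi$ gives a smooth variety $U$ and a morphism $\Phi\colon\PP^1\times U\to X$ whose restriction to $\{\infty\}\times U$ is \'etale and whose restrictions $\Phi_u$ to the curves $\PP^1\times\{u\}$ are non-constant.
If $X$ is smooth, the derivatives of $\Phi$ along $U$ are sections of $\Phi_u^*T_X$ that span its fiber at $\infty$. So $\Phi_u^*T_X$ has no negative summand, and $\Phi_u$ is the required curve.

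For the first assertion, we may assume that $d\varphi\neq 0$, since otherwise $\varphi$ is a function of $t^p$ and we can replace $t^p$ by $t$.
At a general point $(t,u)$, the map $d\Phi$ is then surjective and does not kill $\partial/\partial t$.
Thus $\PP^1\times U'\to X$ is \'etale at $(t,u)$ for a hypersurface $U'\subset U$ that is smooth at $u$ with general tangent space.
\end{proof}

The next proposition is essentially contained in \cite{She} and \cite{Tia}. We give a proof because we need it in arbitrary Picard rank.

\begin{prop}\label{prop:form}
Let $X$ be a smooth Fano variety that has a free curve and is not separably rationally connected.
Then there are an integer $r$ with $0<r<\dim X$ and an invertible subsheaf $\mathcal{A}\subset\Omega^r_X$ that has degree zero on every free curve.
\end{prop}
\begin{proof}
\textbf{Step~1.}
Let $f_1$ and $f_2$ be free curves with $f_1(0)=f_2(0)=x$, and let $V_i\subset T_{X,x}$ be the fiber of $T^+(f_i)$ at $0$.
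We show that there is a free curve $h$, numerically equivalent to the sum of $f_1$ and $f_2$, such that
\[
\rank T^+(h)\geq\dim(V_1+V_2).
\]
Glue the two sources at $0$ to get a nodal curve $C=C_1\cup C_2$ mapping to $X$, and let $E$ be the pullback of $T_X$. Choose smooth points $q_i\in C_i$.
The exact sequence
\[
0\to E|_{C_2}(-0)\to E(-q_1)\to E|_{C_1}(-q_1)\to 0
\]
gives $H^1(C,E(-q_1))=0$, and hence $H^1(C,E)=0$.
After an \'etale base change, the map $C\to X$ therefore extends over a one-parameter smoothing of $(C,q_1,q_2)$ (\cite[Theorem II.1.7]{Kol96}). A nearby member $h\colon\PP^1\to X$ is free, and all sections of $E(-q_1)$ extend to the family.

On $h$, the image of the evaluation map $H^0(h^*T_X(-q_1))\to(h^*T_X)_{q_2}$ is the fiber of $T^+(h)$.
On $C$, the sections over $C_1$ that vanish at $q_1$ take exactly the values $V_1$ at the node. Over $C_2$, a section of $T^+(f_2)$ can be prescribed at two points, while the sections of $E|_{C_2}/T^+(f_2)$ are constant.
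Thus $H^0(C,E(-q_1))\to E_{q_2}$ has rank $\dim(V_1+V_2)$, and the inequality follows by semicontinuity.

\textbf{Step~2.}
Let $\rho$ be the largest rank of $T^+(g)$ among all free curves $g$, and set $r\coloneqq\dim X-\rho$.
We have $\rho>0$ because $X$ is Fano, and $r>0$ because $X$ has no very free curve.
The free curves with $\rank T^+(g)=\rho$ form an open subscheme $M\subset\Hom(\PP^1,X)$. Evaluation at $0$ is a smooth morphism from $M$ onto an open subset $U\subset X$.

The fibers of $T^+(g)$ at $0$ define a morphism $M\to\Gr(\rho,T_X)$ over $X$. By Step~1 and the maximality of $\rho$, its two pullbacks to $M\times_XM$ agree on closed points. They are equal, since $M\times_XM$ is smooth.
By descent, we obtain a subbundle $D\subset T_U$ of rank $\rho$.
As $M$ is stable under reparametrization, every $g\in M$ maps into $U$ and satisfies $g^*D=T^+(g)$.

Let $\mathcal{A}\subset\Omega_X^r$ be the saturated subsheaf that extends $\det(T_U/D)^{*}\subset\Omega^r_U$. It is reflexive of rank one, hence invertible, and it has degree zero on every $g\in M$.
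Any free curve $f$ can be deformed so that $f(0)\in U$. Choose $g\in M$ with $g(0)=f(0)$, and let $h$ be the curve given by Step~1. Then $h\in M$, and so $\deg f^*\mathcal{A}=\deg h^*\mathcal{A}-\deg g^*\mathcal{A}=0$.
\end{proof}

\section{Rational curves through a given point}\label{sec:curves}
This section contains the proof of Theorem \ref{thm:field}, in a weighted form.
We fix positive integers $w_1,\ldots,w_n$ and a partition $\{1,\ldots,n\}=B_1\sqcup\cdots\sqcup B_c$ into non-empty sets. We put
\[
d_j\coloneqq\sum_{i\in B_j}w_i,
\qquad
N_e\coloneqq\frac{\prod_{j=1}^c(d_je)!}{\prod_{i=1}^n(w_ie)!}\quad(e\geq 0).
\]
Each $N_e$ is a product of multinomial coefficients, and so is an integer.

\begin{defn}\label{def:system}
A \textit{system} over a field $L$ is a tuple $f=(f_1,\ldots,f_c)$ of polynomials in $L[y_1,\ldots,y_n]$ such that $f_j(0)=0$ and $f_j$ has weighted degree at most $d_j$, where $y_i$ has weight $w_i$.

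For $e\geq 1$, a \textit{solution of height at most $e$} is a tuple $y\in L(t)^n$ with $f(y)=0$ that can be written as
\[
y_i=P_i/g^{w_i},\qquad P_i,g\in L[t],\quad g\neq 0,\quad\deg g\leq e,
\]
and satisfies $y_i(\infty)=0$ for all $i$. Note that a non-zero solution is non-constant.

The system $f$ is \textit{$e$-rigid} if the only tuple of polynomials $y_i\in u\overline{L}[u]$ with $\deg y_i\leq w_ie$ and $f(y)=0$ is the zero tuple. An $e$-rigid system is $1$-rigid.
\end{defn}

\subsection{Counting solutions with a fixed denominator}
Let $f$ be a system over $L$, and let $g\in L[t]$ be monic and separable of degree $e$.
The tuples $P=(P_1,\ldots,P_n)$ of polynomials with $\deg P_i<w_ie$ form an affine space of dimension $e\sum_i w_i$.
The expression
\[
\Phi_j\coloneqq g^{d_j}f_j(P_1/g^{w_1},\ldots,P_n/g^{w_n})
\]
is a polynomial in $t$. Its degree is less than $d_je$, because $f_j(0)=0$.
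The coefficients of $\Phi_1,\ldots,\Phi_c$ thus give $e\sum_j d_j=e\sum_i w_i$ equations. We write $Z(f,g)$ for the closed subscheme that they define.

\begin{prop}\label{prop:count}
If $f$ is $e$-rigid, then $Z(f,g)$ is finite of length $N_e$, and its connected component at $P=0$ has length $N_1^e$.
\end{prop}
\begin{proof}
We may assume that $L$ is algebraically closed. We use two different gradings.

\textbf{Step~1.}
We compute the total length.
Write $P_i=\sum_{a=1}^{w_ie}z_{i,a}t^{w_ie-a}$, and give $z_{i,a}$ weight $a$.
If the coefficient of $t^{e-a}$ in $g$ were also a variable of weight $a$ for $1\leq a\leq e$, then the coefficient of $t^{d_je-b}$ in $\Phi_j$ would be homogeneous of weight $b$.
For our fixed $g$, this coefficient therefore has weighted degree at most $b$, and its part of weight $b$ is obtained by replacing $g$ with $t^e$.
With $u=1/t$, that part is the coefficient of $u^b$ in
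\[
f_j\Bigl(\sum_{a=1}^{w_1e}z_{1,a}u^a,\ldots,\sum_{a=1}^{w_ne}z_{n,a}u^a\Bigr).
\]
Here $1\leq b\leq d_je$. Since $f$ is $e$-rigid, these forms have no common zero other than the origin. By Lemma \ref{lem:Bezout} (1), the length of $Z(f,g)$ is $N_e$.

\textbf{Step~2.}
We compute the length at $P=0$.
Expansion in base $g$ gives unique expressions
\[
\frac{P_i}{g^{w_i}}=\sum_{a=1}^{w_i}\frac{P_{i,a}}{g^a},
\qquad
\frac{\Phi_j}{g^{d_j}}=\sum_{b=1}^{d_j}\frac{R_{j,b}}{g^b},
\]
where $P_{i,a}$ and $R_{j,b}$ have degree less than $e$ in $t$.
Let $\alpha$ run over the $e$ roots of $g$. The values $P_{i,a}(\alpha)$ are linear coordinates on our affine space, and the values $R_{j,b}(\alpha)$ generate the ideal of $Z(f,g)$.
We now give $P_{i,a}(\alpha)$ weight $a$.

Define polynomials $h_{j,b}$ in variables $v_{i,a}$ by
\[
f_j\Bigl(\sum_{a=1}^{w_1}v_{1,a}u^a,\ldots,\sum_{a=1}^{w_n}v_{n,a}u^a\Bigr)=\sum_{b=1}^{d_j}h_{j,b}(v)\,u^b.
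\]
If $v_{i,a}$ has weight $a$, then $h_{j,b}$ is homogeneous of weight $b$. Since $f$ is $1$-rigid, the $h_{j,b}$ have no common zero other than the origin.
Substituting $v_{i,a}=P_{i,a}$ and $u=1/g$, we get
\[
\sum_{b=1}^{d_j}\frac{R_{j,b}}{g^b}=\sum_{b'=1}^{d_j}\frac{h_{j,b'}\bigl((P_{i,a})_{i,a}\bigr)}{g^{b'}}.
\]
Expand each numerator on the right in base $g$. The term of index $b'$ contributes to $R_{j,b}$ only if $b\leq b'$, and its contribution to $R_{j,b'}$ is the remainder of the numerator modulo $g$. Consequently,
\[
R_{j,b}(\alpha)=h_{j,b}\bigl((P_{i,a}(\alpha))_{i,a}\bigr)+(\text{terms of weight greater than }b).
\]
The parts of lowest weight are thus $e$ copies of the forms $h_{j,b}$ in disjoint sets of variables, one copy for each $\alpha$.
By Lemma \ref{lem:Bezout} (2), the length at the origin is $\bigl(\prod_j d_j!/\prod_i w_i!\bigr)^e=N_1^e$.
\end{proof}

\begin{lem}\label{lem:congruence}
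Suppose that some $B_j$ has at least two elements, and let $\ell>\max_j d_j$ be a prime number.
\begin{enumerate}
\item[\textup{(1)}] We have $\ell\nmid N_1$ and $\ell\mid N_{\ell-1}$. In particular, $N_e\not\equiv N_1^e\pmod{\ell}$ for $e=\ell-1$.
\item[\textup{(2)}] If all $w_i$ are equal to $1$, then $N_e\not\equiv N_1^e\pmod{\ell}$ for some $e$ with $1\leq e\leq n-c+1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The integer $N_1$ divides $\prod_j d_j!$, so it is prime to $\ell$.
Let $w$ and $w'$ be the weights of two distinct elements of the same $B_j$, and put $e=\ell-1$. Then $\binom{(w+w')e}{we}$ divides $N_e$.
The last digits of $we$ and $w'e$ in base $\ell$ are $\ell-w$ and $\ell-w'$. Their sum exceeds $\ell$, since $w+w'\leq d_j<\ell$. Adding $we$ and $w'e$ therefore involves a carry, and $\ell$ divides the binomial coefficient by Kummer's theorem.

(2) Put $\delta\coloneqq n-c=\sum_j(d_j-1)\geq 1$ and
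\[
Q(T)\coloneqq\prod_{j=1}^c\Bigl(d_j\prod_{b=1}^{d_j-1}(d_jT+b)\Bigr).
\]
Then $(e+1)^{\delta}N_{e+1}=Q(e)N_e$ for all $e\geq 0$.
Suppose that $N_e\equiv N_1^e\pmod{\ell}$ for all $e\leq\delta+1$. By (1), we have $\delta+1<\ell-1$.
The polynomial $Q(T)-N_1(T+1)^{\delta}\in\F_\ell[T]$ has degree at most $\delta$ and vanishes at the distinct points $0,1,\ldots,\delta$, so it is zero.
But its value at $T=-1$ is $(-1)^{\delta}N_1\neq 0$, a contradiction.
\end{proof}

\subsection{Specialization}
An arbitrary system need not be rigid, so we will deform it. The next lemma brings a solution back to the original system. Note that it does not enlarge the residue field.

\begin{lem}\label{lem:specialize}
Let $L$ be a complete discretely valued field with residue field $K$.
Let $f$ be a system with coefficients in the valuation ring of $L$, and let $\overline{f}$ be its reduction.
Suppose that $f$ has a solution $y$ of height at most $e$ such that some $y_i$ has a pole at a point of $\A^1(L)$.
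Then $\overline{f}$ has a non-zero solution of height at most $e$ over $K$.
\end{lem}
\begin{proof}
After a translation, the pole is at $t=0$. Let $v\colon L^{\times}\to\Z$ be the valuation. For $\rho\in\R$, let $v_\rho$ be the Gauss valuation on $L(t)$ given by
\[
v_\rho\Bigl(\sum_m a_mt^m\Bigr)=\min_m\bigl(v(a_m)+m\rho\bigr).
\]
The function $\theta(\rho)\coloneqq\min_i v_\rho(y_i)$ is continuous and piecewise affine, with finitely many pieces, each having integer slope and integer constant term.
Since all $y_i$ vanish at infinity, $\theta(\rho)\to+\infty$ as $\rho\to-\infty$. Since some $y_i$ has a pole at $0$, $\theta(\rho)\to-\infty$ as $\rho\to+\infty$.

Let $\rho_0$ be the smallest zero of $\theta$. Then $\theta(\rho)>0$ for $\rho<\rho_0$, and $\rho_0$ is rational.
Adjoining a root of a uniformizer gives a totally ramified extension of $L$, which has the same residue field. We may thus assume that $\rho_0=v(\lambda)$ for some $\lambda\in L^{\times}$. After substituting $\lambda t$ for $t$, we have $\rho_0=0$.

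Now each $y_i$ has a reduction $\overline{y}_i$ in the residue field $K(t)$ of $v_0$. These reductions are not all zero, and $\overline{f}(\overline{y})=0$.
If $\overline{y}_i\neq 0$, then $v_\rho(y_i)=\rho\deg\overline{y}_i$ for all negative $\rho$ close to $0$, where $\deg$ is the degree of the numerator minus that of the denominator. This value is positive, so $\overline{y}_i(\infty)=0$.
Finally, write $y_i=P_i/g^{w_i}$ with $\deg g\leq e$, and scale $g$ so that $v_0(g)=0$. Then $v_0(P_i)\geq 0$ and $\overline{y}_i=\overline{P}_i/\overline{g}^{\,w_i}$. Hence $\overline{y}$ has height at most $e$.
\end{proof}

\begin{thm}\label{thm:weighted}
Let $f$ be a system over a field $K$. Let $\ell$ be a prime number and $e$ a positive integer such that $N_e\not\equiv N_1^e\pmod{\ell}$.
Then $f$ has a non-zero solution of height at most $e$ over a finite extension of $K$ of degree prime to $\ell$.
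\end{thm}
\begin{proof}
Consider the system $f^0$ given by
\[
f^0_j\coloneqq\prod_{i\in B_j}(1+y_i)-1.
\]
It is $e$-rigid. Indeed, if $f^0(y)=0$ with $y_i\in u\overline{K}[u]$, then each $1+y_i$ is a unit of $\overline{K}[u]$, and so $y_i=0$.

Set $f^{(s)}\coloneqq(1-s)f+sf^0$.
By Step~1 of the proof of Proposition \ref{prop:count}, $e$-rigidity of $f^{(s)}$ says that certain weighted homogeneous forms with coefficients in $K[s]$ have no common zero in a weighted projective space.
This is an open condition on $s$. It holds at $s=1$, so $f^{(s)}$ is $e$-rigid over $K(s)$, and hence over $L\coloneqq K((s))$.

Choose a monic $g\in L[t]$ of degree $e$ with $e$ distinct roots in $L$.
By Proposition \ref{prop:count}, the scheme $Z(f^{(s)},g)\setminus\{0\}$ has length $N_e-N_1^e$, which is prime to $\ell$.
So it has a point whose residue field $L'$ has degree prime to $\ell$ over $L$.
This point is a non-zero solution of $f^{(s)}$ of height at most $e$ over $L'$. It vanishes at infinity, and therefore has a pole at a root of $g$.

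The field $L'$ is complete and discretely valued. Its residue field $K'$ satisfies $[K':K]\mid[L':L]$, and the reduction of $f^{(s)}$ is $f$. Lemma \ref{lem:specialize} gives the required solution over $K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
If all $d_j$ are equal to $1$, then $X$ is a linear space of positive dimension, and we take a line through $x$.
Otherwise, choose coordinates in which $x=[1:0:\cdots:0]$.
After intersecting with a coordinate subspace through $x$, we may assume that $n=\sum_j d_j$.
Partition $\{1,\ldots,n\}$ into sets of sizes $d_1,\ldots,d_c$, and take all weights equal to $1$. The dehomogenized equations of $X$ form a system.

By Lemma \ref{lem:congruence} (2) and Theorem \ref{thm:weighted}, this system has a non-zero solution $(P_i/g)_i$ of height at most $n-c+1$ over an extension of degree prime to $\ell$.
The morphism defined by $[g:P_1:\cdots:P_n]$ has the required properties.
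\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:singular}]
Let $K$ be a separable closure of $k(X)$. Every finite extension of $K$ has degree a power of $p$.
Theorem \ref{thm:field} with $\ell=p$ therefore gives a non-constant morphism $\PP^1_K\to X_K$ that sends $\infty$ to the tautological point. We conclude by Lemma \ref{lem:spread}.
\end{proof}

\section{Separable rational connectedness}\label{sec:SRC}
\subsection{Line bundles and differential forms}
To apply Proposition \ref{prop:form}, we need two Lefschetz-type statements. They are standard, and we check that they hold in every characteristic.

\begin{defn}\label{def:wci}
Let $S=k[x_0,\ldots,x_n]/(F_1,\ldots,F_c)$, where $x_i$ has weight $w_i>0$ and $F_1,\ldots,F_c$ is a regular sequence of homogeneous polynomials of degrees $d_1,\ldots,d_c$. We assume that $c\geq 1$ and that no $d_j$ is equal to a weight $w_i$.
We call $X=\Proj S$ a \textit{smooth weighted complete intersection} if the punctured cone $\Spec S\setminus\{0\}$ is smooth and $\mathbb{G}_m$ acts freely on it.
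\end{defn}

\begin{lem}\label{lem:Lefschetz}
Let $X$ be a smooth projective variety of dimension at least three. Assume that $X$ is
\begin{enumerate}
\item[\textup{(1)}] a smooth weighted complete intersection, or
\item[\textup{(2)}] a complete intersection of ample divisors in $P=\PP^{n_1}\times\cdots\times\PP^{n_m}$.
\end{enumerate}
Then $H^0(X,\Omega_X^r)=0$ for $0<r<\dim X$. The group $\Pic X$ is generated by $\sO_X(1)$ in case \textup{(1)}, and $\Pic P\to\Pic X$ is an isomorphism in case \textup{(2)}.
\end{lem}
\begin{proof}
For a smooth closed subvariety $Y$ of a smooth variety $V$ with conormal bundle $\mathcal{N}$, there is an exact complex
\begin{equation}\label{eq:complex}
0\to\Gamma^r\mathcal{N}\to\cdots\to\Gamma^i\mathcal{N}\otimes\Omega_V^{r-i}|_Y\to\cdots\to\Omega_V^r|_Y\to\Omega_Y^r\to 0,
\end{equation}
where $\Gamma^i$ is the $i$-th divided power. If $\mathcal{N}$ is a direct sum of line bundles, then $\Gamma^i\mathcal{N}$ is a direct sum of $i$-fold tensor products of them.

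(1) Let $Y$ be the punctured cone and $V=\A^{n+1}\setminus\{0\}$.
The ring $S$ is Cohen--Macaulay of dimension $\dim X+1$. So $H^0(Y,\sO_Y)=S$ and $H^i(Y,\sO_Y)=0$ for $0<i<\dim X$.
All terms of \eqref{eq:complex} before $\Omega_Y^r$ are free $\sO_Y$-modules. It follows that, for $0<r<\dim X$, every $r$-form on $Y$ is the restriction of a polynomial form, and is thus a sum of forms of positive weight.
Pullback along the smooth morphism $Y\to X$ embeds $H^0(X,\Omega_X^r)$ in the part of weight zero. Hence $H^0(X,\Omega_X^r)=0$.

The local ring of $S$ at the vertex is a complete intersection of dimension at least four with at worst an isolated singularity. It is factorial by \cite[Expos\'e XI, Corollaire 3.14]{SGA2}. Since $S$ is positively graded, $S$ is factorial too, and so $\sO_X(1)$ generates $\Pic X$.

(2) Bott's formula and the K\"unneth formula give
\begin{equation}\label{eq:Bott}
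H^q(P,\Omega_P^s\otimes A^{-1})=0
\end{equation}
for all $s$, all $q<\dim P$, and all ample line bundles $A$.
Combine \eqref{eq:complex} for $X\subset P$ with the Koszul resolution of $\sO_X$. We see that $H^0(X,\Omega_X^r)$ vanishes as soon as the groups $H^{i+l}(P,\Omega_P^{r-i}\otimes A^{-1})$ do, where $0\leq i\leq r$, $0\leq l\leq c$, and $A$ is a product of $i+l$ of the line bundles defining $X$.
For $i+l=0$, this group is $H^0(P,\Omega_P^r)=0$. Otherwise \eqref{eq:Bott} applies, because $i+l\leq r+c<\dim P$.

For the Picard group, we use \cite[Expos\'e XII, Corollaire 3.6]{SGA2} in the following form. Let $Y$ be a projective local complete intersection scheme of pure dimension at least four, and let $D\subset Y$ be an ample effective Cartier divisor with $H^i(D,\sO_D(-aD))=0$ for $i=1,2$ and all $a>0$. Then $\Pic Y\cong\Pic D$.
We apply this to the equations of $X$ one at a time. The required vanishing follows from the Koszul resolution and \eqref{eq:Bott} with $s=0$.
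\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:other}}

\begin{proof}[Proof of Theorem \ref{thm:other}]
Smooth Fano varieties of dimension at most two are rational, so we assume that $\dim X\geq 3$.
Let $K$ be a separable closure of $k(X)$, and let $\xi\in X(K)$ be the tautological point. Recall that $K$ has no non-trivial extension of degree prime to $p$.

\textbf{Step~1.}
In case (1), we show that $X$ has a free curve.
Since $S$ is a domain and $d_j>1$ for all $j$, the variety $X$ is not contained in $\{x_0=0\}$. So $\xi=(\xi_1,\ldots,\xi_n)$ lies in the chart $\{x_0=1\}=\A^n$.
Put
\[
f_j(y)\coloneqq F_j(1,\xi_1+y_1,\ldots,\xi_n+y_n),
\]
and set $y_i=0$ for $i\notin\bigcup_j B_j$. This is a system over $K$ in the sense of Definition \ref{def:system}.
Each $B_j$ has at least two elements, because $d_j$ is not one of the weights.
By Lemma \ref{lem:congruence} (1) and Theorem \ref{thm:weighted} with $\ell=p$, the system has a non-zero solution over $K$.
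This solution defines a non-constant morphism $\PP^1_K\to X_K$ that sends $\infty$ to $\xi$. Lemma \ref{lem:spread} gives a free curve.

\textbf{Step~2.}
In case (2), we show that for each $a$ there is a free curve on $X$ that is contracted by the projections to all factors other than $\PP^{n_a}$.
The non-empty fibers of $X\to\prod_{a'\neq a}\PP^{n_{a'}}$ have positive dimension, since $c<n_a$. As $-K_X$ is ample on them, adjunction gives $\sum_j d_{ja}\leq n_a$.

The fiber through $\xi$ is a closed subscheme of $\PP^{n_a}_K$ defined by forms of degrees $d_{1a},\ldots,d_{ca}$. It may be singular, but Theorem \ref{thm:field} applies with $\ell=p$. We obtain a non-constant morphism from $\PP^1_K$ to this fiber that sends $\infty$ to $\xi$. Lemma \ref{lem:spread} gives the required curve.

\textbf{Step~3.}
By Steps~1 and 2 and the description of $\Pic X$ in Lemma \ref{lem:Lefschetz}, the variety $X$ has a free curve, and a line bundle of degree zero on every free curve is trivial.
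If $X$ were not separably rationally connected, Proposition \ref{prop:form} would give an injection $\sO_X\hookrightarrow\Omega^r_X$ with $0<r<\dim X$. This contradicts Lemma \ref{lem:Lefschetz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Theorem \ref{thm:other} (2) with $m=1$.
By Theorem \ref{thm:field} and Lemma \ref{lem:spread}, the free curve found in Step~2 above has degree at most $n-c+1=\dim X+1$.
\end{proof}

\section{Sharpness of Theorem \ref{thm:field}}\label{sec:examples}
We first show that the assumption on $\ell$ cannot be weakened.

\begin{eg}\label{eg:sharp}
Let $p$ be a prime number and let $p\leq d\leq n$. Let $K$ be a separable closure of the rational function field $\F_p(a_1,\ldots,a_n)$.
Consider
\[
X\coloneqq\Bigl\{x_0^{d-p}\sum_{i=1}^n a_ix_i^p=0\Bigr\}\subset\PP^n_K,
\qquad x\coloneqq[1:0:\cdots:0].
\]
A rational curve through $x$ that is defined over $K$ is given by polynomials $P_0,\ldots,P_n\in K[t]$ with $P_0\neq 0$. These satisfy $\sum_{i\geq 1}a_iP_i^p=0$.
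The $a_i$ are linearly independent over $K^p$, so comparing coefficients gives $P_1=\cdots=P_n=0$. The curve is therefore constant.
Since $K$ has no non-trivial extension of degree prime to $p$, the conclusion of Theorem \ref{thm:field} fails for $\ell=p$.
\end{eg}

The next example explains why we let the degree $e$ vary.

\begin{eg}\label{eg:conics}
For a hypersurface of degree $d$ in $\PP^d$, we have
\[
N_2-N_1^2=\frac{(2d)!}{2^d}-(d!)^2.
\]
For $d=3$ and $d=4$, this is $2\cdot 27$ and $2\cdot 972$. These are twice the classical numbers of conics through a general point, the factor $2$ coming from the two orderings of the poles.
For $d=5$ and $d=6$, it is
\[
99000=2^3\cdot 3^2\cdot 5^3\cdot 11
\qquad\text{and}\qquad
6966000=2^4\cdot 3^4\cdot 5^3\cdot 43.
\]
So the count with $e=2$ gives no information on quintic fourfolds in characteristic $11$, or on sextic fivefolds in characteristic $43$.
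In the first case, $N_3=15!/6^5$ is divisible by $11$ and $N_1=120$ is not. By Theorem \ref{thm:weighted} and Lemma \ref{lem:spread}, every smooth quintic fourfold in characteristic $11$ contains a free curve of degree at most three.
\end{eg}

\begin{rem}
Example \ref{eg:sharp} does not show that the assumption on $p$ is necessary for the first assertion of Theorem \ref{thm:main}. It shows that, for $p\leq\max_j d_j$, the required rational curves cannot be obtained from the degrees of the equations alone.
\end{rem}

\end{document}
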